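\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defin*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
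\newcommand{\fz}{\mathfrak{z}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\comp}{comp}

\title{KMS states of almost connected groups are of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon classified the factorial type I KMS states of a Lie group by showing that $X$ lies in the interior of the set of elliptic elements whenever $e^{i\del\pi(X)}$ is of trace class in a representation $\pi$ with discrete kernel. We obtain the same conclusion from a single generating spectral projection of $\del\pi(X)$ that is finite in $\pi(G)''$. We then remove the type I hypothesis from the classification: every KMS state of an almost connected locally compact group, for any one-parameter group of automorphisms, is of type I. In particular, all factorial KMS states are Gibbs states. Almost connectedness cannot be dropped, since every injective factor with separable predual is generated by a KMS state of a Lie group of dimension at most four. We also show that a KMS state extends to $G\rtimes_\alpha\R$ if and only if it is semi-finite.
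\end{abstract}

\tableofcontents

\section*{Notation and definitions}
\begin{itemize}
\item Lie groups are finite-dimensional and second countable. We write $\g$ for the Lie algebra of $G$ and $G_0$ for its identity component. A locally compact group is \emph{almost connected} if $G/G_0$ is compact.
\item A \emph{one-parameter group of automorphisms} of a topological group $G$ is a jointly continuous action $\alpha$ of $\R$ by automorphisms. We put $G^\flat:=G\rtimes_\alpha\R$ and write $\alpha^\flat_t$ for conjugation by $(e,t)$. If $G$ is a Lie group, then $\alpha_t$ induces $e^{tD}$ on $\g$ for a derivation $D$, the \emph{generator} of $\alpha$.
\item A self-adjoint operator $H$ \emph{implements} $\alpha$ in a unitary representation $\pi$ of $G$ if $\pi^\flat(g,t):=\pi(g)e^{itH}$ is a representation of $G^\flat$.
\item A \emph{state} of $G$ is a continuous positive definite function $\varphi$ with $\varphi(e)=1$. Its GNS triple is $(\pi_\varphi,\cH_\varphi,\Omega_\varphi)$, and $\cM_\varphi:=\pi_\varphi(G)''$. We call $\varphi$ \emph{factorial}, \emph{semi-finite} or \emph{of type I} if $\cM_\varphi$ has the corresponding property.
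\item An endomorphism of a finite-dimensional real vector space is \emph{elliptic} if it generates a bounded one-parameter group. We put $\comp(\g):=\{x\in\g\mid \ad x\text{ is elliptic}\}$. A subalgebra $\fa\subseteq\g$ is \emph{compactly embedded} if $e^{\ad\fa}$ generates a relatively compact subgroup of $\GL(\g)$.
\item \emph{Finite} projections are understood in the sense of Murray and von Neumann. A projection of $\cM$ is finite as soon as it has finite trace for a faithful normal trace on some von Neumann algebra containing $\cM$.
\end{itemize}

\section*{Introduction}
The KMS condition describes thermal equilibrium for dynamical systems of operator algebras \cite{BR96}. If the algebra is generated by a representation of a group $G$ and the dynamics comes from a one-parameter group $\alpha$ of automorphisms of $G$, the condition can be stated on the group.

\begin{defin*}
Let $\beta>0$. A state $\varphi$ of $G$ is an \emph{$(\alpha,\beta)$-KMS state} if, for all $x,y\in G$, there is a bounded\footnote{Boundedness is implicit in \cite{Si23}. It is needed: otherwise the non-invariant state $\varphi(x)=e^{-x^2}$ of $\R$ would qualify for $\alpha_t(x)=e^{2\pi t/\beta}x$.} continuous function $F_{x,y}$ on the strip $0\le\operatorname{Im}z\le\beta$, holomorphic in its interior, with
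\[
F_{x,y}(t)=\varphi(x\alpha_t(y)),\qquad F_{x,y}(t+i\beta)=\varphi(\alpha_t(y)x)\qquad (t\in\R).
\]
We denote by $\widehat G_{\alpha,\beta}$ the set of classes of irreducible unitary representations $\rho$ in which $\alpha$ is implemented by an operator $H$ with $\tr(e^{-\beta H})<\infty$. The \emph{Gibbs state} of $\rho$ is
\[
\varphi_{\rho,\beta}(g):=\frac{\tr(\rho(g)e^{-\beta H})}{\tr(e^{-\beta H})}.
\]
\end{defin*}

Simon \cite{Si23} showed that $\rho\mapsto\varphi_{\rho,\beta}$ is a bijection onto the factorial KMS states of type I. His main theorem \cite[Thm.~1.1.5]{Si23} says that $X\in\comp(\g)^\circ$ if $e^{i\del\pi(X)}$ is of trace class in a representation with discrete kernel. Together with \cite{Ne00}, it describes the Gibbs states of Lie groups by unitary highest weight representations. He left two problems open \cite[Section~3]{Si23}: what happens in type II factors, and which KMS states extend to $G^\flat$?

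As far as we know, the classification has remained restricted to type I; see \cite{Ni22,JN24} for other work on KMS representations. Neeb and Russo \cite[Cor.~6.5]{NR21} derive the ellipticity of $X$ from the existence of an eigenvector. Recently, Neeb \cite{Ne26} solved the corresponding problem in classical mechanics by classifying Gibbs ensembles on coadjoint orbits.

Our first result strengthens Simon's main theorem.

\begin{main}\label{A}
Let $(\pi,\cH)$ be a unitary representation of a connected Lie group $G$, let $X\in\g$ and put $H:=-i\del\pi(X)$. Let $P\neq0$ be a spectral projection of $H$ which is finite in $\pi(G)''$. Assume that $\pi(G)P\cH$ is total in $\cH$, which is automatic if $\pi$ is factorial.
\begin{itemize}
\item[\rm(i)] If $\pi$ has discrete kernel, then $\ker(\ad X)$ is compactly embedded and $X\in\comp(\g)^\circ$.
\item[\rm(ii)] If $P=1_{(-\infty,s]}(H)$ for some $s\in\R$, then $\pi(G)''$ is of type I. If in addition $\pi$ is factorial, then it is a multiple of an irreducible representation $\rho$ with $\tr(e^{i\beta\del\rho(X)})<\infty$ for all $\beta>0$.
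\end{itemize}
\end{main}

Connected Lie groups do have factor representations of types II and III, and (ii) fails for bounded intervals (Example~\ref{mautner}). Theorem~\ref{A} excludes type II KMS states for inner dynamics. For general $\alpha$, not even semi-finiteness is given in advance. Our main result covers all dynamics.

\begin{main}\label{B}
Let $G$ be an almost connected locally compact group, $\alpha$ a one-parameter group of automorphisms and $\beta>0$.
\begin{itemize}
\item[\rm(i)] Every $(\alpha,\beta)$-KMS state is of type I.
\item[\rm(ii)] The map $\rho\mapsto\varphi_{\rho,\beta}$ is a bijection from $\widehat G_{\alpha,\beta}$ onto the set of all factorial $(\alpha,\beta)$-KMS states, and $\widehat G_{\alpha,\beta}$ does not depend on $\beta$.
\item[\rm(iii)] If $G$ is second countable, then every $(\alpha,\beta)$-KMS state is the barycenter of a unique probability measure on the Gibbs states.
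\end{itemize}
\end{main}

For trivial $\alpha$, this recovers the theorem of Kadison and Singer \cite{KS52} that connected locally compact groups have no factor representations of type $\mathrm{II}_1$. The dynamics that occur can be described without reference to root systems.

\begin{main}\label{C}
Let $G$ be a simply connected Lie group, $\alpha$ a one-parameter group of automorphisms with generator $D$, and $\beta>0$. There is an $(\alpha,\beta)$-KMS state whose GNS representation has discrete kernel if and only if $D$ is elliptic, $\ker D$ is compactly embedded, and some $\lambda\in\g^*$ satisfies
\[
\lambda([Dx,x])>0\qquad\text{for all } x\in\g\setminus\ker D.
\]
\end{main}

One may ask whether some restriction on the type survives for arbitrary Lie groups. It does not.

\begin{main}\label{D}
Every injective factor with separable predual is isomorphic to $\cM_\varphi$ for a KMS state $\varphi$ of a Lie group of dimension at most four. In particular, the types $\mathrm{II}_1$, $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $0\le\lambda\le1$, all occur.
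\end{main}

Finally, we prove that a KMS state of a topological group extends to $G^\flat$ exactly when it is semi-finite (Proposition~\ref{ext}), a possibility raised in \cite[Section~3.1]{Si23}. Extensions therefore always exist for almost connected groups, but not for all Lie groups.

\medskip
\noindent\textbf{Structure of this paper:}\\
Section~\ref{s1} contains the representation theory. It rests on a compactness property of the symmetry group of a state and on a type I criterion, and it ends with the proof of Theorem~\ref{A}. Section~\ref{s2} applies the same tools to KMS states. Section~\ref{s3} proves Theorem~\ref{D}. The standard results that we quote are stated in the appendix as (R1)--(R6) and (N1)--(N4).

\section{Finite spectral projections and representations of Gibbs type}\label{s1}

\subsection{Ellipticity from invariant states}
The goal of this subsection is Theorem~\ref{A}(i). The proof in \cite{Si23} uses Moore's theorem on the Mautner phenomenon \cite{Mo80}. We use instead a connectedness argument of the kind familiar from isometry groups \cite{DW28}.

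\begin{lem}\label{comp}
Let $Y$ be a manifold and $f:Y\to[0,\infty)$ a continuous function with an isolated zero $y_0$. Then $y_0$ has a relatively compact open neighborhood which is invariant under all homeomorphisms that fix $y_0$ and preserve $f$.
\end{lem}
\begin{proof}
Choose a compact neighborhood $C$ of $y_0$ containing no other zero, and $\varepsilon>0$ with $f\geq\varepsilon$ on $\del C$. The connected component of $y_0$ in $\{f<\varepsilon\}$ is open and invariant. It misses $\del C$, so it lies in $C$.
\end{proof}

For vector groups, the next proposition is a statement about probability measures; compare the Compactness Theorem in \cite{Ne26}.

\begin{prop}\label{compact}
Let $\varphi$ be a state of a connected Lie group $G$ such that $\pi_\varphi$ has discrete kernel. Then the group $A$ of automorphisms of $G$ preserving $\varphi$ has relatively compact image in $\GL(\g)$.
\end{prop}
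\begin{proof}
Write $\pi=\pi_\varphi$ and $\Omega=\Omega_\varphi$. The stabilizer $S=\varphi^{-1}(1)$ of $\Omega$ is a closed $A$-invariant subgroup. The function $kS\mapsto\|\pi(k)\Omega-\Omega\|$ on $G/S$ is $A$-invariant and vanishes only at $eS$. By Lemma~\ref{comp}, $eS$ has a relatively compact $A$-invariant open neighborhood $U$. Put
\[
f(g):=\sup_{kS\in U}\|\pi(g)\pi(k)\Omega-\pi(k)\Omega\|
=\sup_{kS\in U}\big(2-2\operatorname{Re}\varphi(k^{-1}gk)\big)^{1/2}.
\]
This function is $A$-invariant. It is continuous because the vectors $\pi(k)\Omega$, $kS\in U$, form a relatively compact set.

If $f(g)=0$, then $g$ fixes $U$ pointwise. Since $g$ acts analytically on the connected manifold $G/S$, it fixes all of $G/S$, and hence $\pi(g)=1$. Thus $0$ is an isolated zero of $f\circ\exp$. A second application of Lemma~\ref{comp} gives a bounded $A$-invariant neighborhood of $0$ in $\g$.
\end{proof}

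\begin{proof}[Proof of Theorem~\ref{A}(i)]
Put $\cM:=\pi(G)''$. Each normal tracial state $\tau$ of the finite algebra $P\cM P$ defines a state $\varphi_\tau(g):=\tau(P\pi(g)P)$ of $G$. Let $\fk_\tau$ be the Lie algebra of
\[
\ker\pi_{\varphi_\tau}=\{g\in G\mid\varphi_\tau(k^{-1}gk)=1\text{ for all }k\in G\}.
\]
Then $\fk_{(\tau+\tau')/2}=\fk_\tau\cap\fk_{\tau'}$. Choose $\tau$ with $\dim\fk_\tau$ minimal, so that $\fk_\tau\subseteq\fk_{\tau'}$ for all $\tau'$. For $g\in\exp\fk_\tau$ and $k\in G$, the operator $a:=(\pi(g)-1)\pi(k)P$ satisfies
\[
\tau'(a^*a)=2-2\operatorname{Re}\varphi_{\tau'}(k^{-1}gk)=0\qquad\text{for all }\tau'.
\]
Hence $a=0$, and $\pi(g)=1$ by totality. This proves $\fk_\tau=0$.

Let $\g^X:=\ker(\ad X)$. The unitaries $\pi(\exp y)$, $y\in\g^X$, commute with $P$, so $\varphi_\tau$ is invariant under conjugation by $\exp\g^X$. By Proposition~\ref{compact}, $\g^X$ is compactly embedded. In particular $\ad X$ is semisimple and $\g=\g^X\oplus[X,\g]$. The map $G\times\g^X\to\g$, $(g,y)\mapsto\Ad(g)y$, is therefore a submersion at $(e,X)$, and its image lies in $\comp(\g)$.
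\end{proof}

\subsection{A type I criterion}
We now isolate conditions on a derivation that hold both under the hypothesis of Theorem~\ref{A}(ii) and for KMS states:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
D\text{ is elliptic},\qquad \ker D\subseteq\comp(\g),\\
D\text{ vanishes on every $D$-invariant abelian ideal of }\g.
\end{gathered}
\end{equation}
They force the semidirect structure known for admissible Lie algebras, so that the usual metaplectic factorization applies (cf.\ \cite[Chapters~VIII and X]{Ne00}).

\begin{lem}\label{struct}
Let $D$ be a derivation of $\g$ satisfying \eqref{star}. Let $\fz$ be the center of $\g$, let $\fn$ be its largest nilpotent ideal, and put $V:=D\fn$. Then
\[
\fn=\fz\oplus V,\qquad [\fn,\fn]\subseteq\fz=\fz(\fn)=\fn\cap\ker D.
\]
Moreover $\g=\fn\rtimes\fl$ for a $D$-invariant reductive subalgebra $\fl$ with $[\fl,V]\subseteq V$ and $\fz(\fl)\subseteq\ker D$.
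\end{lem}
\begin{proof}
For $x\in\fn\cap\ker D$, the map $\ad x$ is nilpotent and elliptic, so $x\in\fz$. By \eqref{star}, every $D$-invariant abelian ideal of $\g$ is therefore central. Applied to $\fz(\fn)$, this gives $\fz\subseteq\fz(\fn)\subseteq\fn\cap\ker D\subseteq\fz$. As $D$ is semisimple, $\fn=\fz\oplus V$.

Let $\fn=\fn^1\supseteq\fn^2\supseteq\cdots$ be the descending central series, and suppose that $\fn^c\ne0=\fn^{c+1}$ with $c\geq3$. Then $[\fn^{c-1},\fn^{c-1}]\subseteq\fn^{2c-2}=0$. So $\fn^{c-1}$ is central, contradicting $\fn^c\neq0$. Thus $[\fn,\fn]\subseteq\fz(\fn)$.

By (R1) there is a $D$-invariant Levi complement $\fs$. Write $D|_\fs=\ad X_0|_\fs$ with $X_0\in\fs$. Since $DX_0=0$, the map $\ad X_0$ is elliptic and commutes with $D$. Hence $D-\ad X_0$ is semisimple, and it commutes with $\ad\fs$. It follows that $\g$ is a semisimple module for $\fm:=\ad\fs+\R D$. An $\fm$-invariant complement of $\fz$ in $\fn$ must be $V$, so $[\fs,V]\subseteq V$.

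Let $\fb$ be an $\fm$-invariant complement of $\fn$ in the radical. Derivations map the radical into $\fn$, so $\fm$ annihilates $\fb$. Thus $\fb$ commutes with $\fs$ and lies in $\ker D$; in particular $[\fb,V]\subseteq V$. For $b,b'\in\fb$ we have $[b,b']\in\fn\cap\ker D=\fz$, so $(\ad b)^2b'=0$. Since $\ad b$ is semisimple, $[b,b']=0$. Take $\fl:=\fb\oplus\fs$.
\end{proof}

\begin{prop}\label{crit}
Let $G$ be a connected Lie group whose Lie algebra has a derivation satisfying \eqref{star}. Then every factor representation $\pi$ of $G$ with discrete kernel is of type I.
\end{prop}
\begin{proof}
We may assume that $G$ is simply connected, so that $G=N\rtimes L$ as in Lemma~\ref{struct}. If $V=0$, then $\g$ is reductive and (R2) applies.

Let $V\ne0$. The group $\exp\fz$ acts by scalars and with discrete kernel, so $\dim\fz\le1$. Thus $N$ is a Heisenberg group whose center acts by a non-trivial character, and $\fl$ acts on $V$ through $\mathfrak{sp}(V)$. By (R3), we may write $\cH=\mathcal F\otimes\mathcal K$ and $\pi|_N=\rho|_N\otimes1$, where $\rho$ is a representation of $G$ on $\mathcal F$ which is irreducible on $N$.

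For $l\in L$, the operator $(\rho(l)^{-1}\otimes1)\pi(l)$ commutes with $\pi(N)''=B(\mathcal F)\otimes1$. Hence $\pi(l)=\rho(l)\otimes\pi_1(l)$ for a unitary representation $\pi_1$ of $L$, and
\[
\pi(G)''=B(\mathcal F)\,\overline\otimes\,\pi_1(L)''.
\]
So $\pi_1$ is factorial, and it is of type I by (R2).
\end{proof}

\subsection{From one finite projection to the trace class condition}
It remains to verify \eqref{star} and to estimate the trace. We begin with the estimate.

\begin{lem}\label{trace}
Let $(\rho,\cH)$ be an irreducible unitary representation of a connected Lie group and $X\in\comp(\g)$. Suppose that the spectrum of $H=-i\del\rho(X)$ has a minimum $E_0$, which is an eigenvalue of finite multiplicity $m$. Let $\lambda_1,\dots,\lambda_d$ be the positive eigenvalues of $-i\ad X$ on $\g_\C$, with multiplicity. Then the eigenvectors of $H$ span a dense $\g$-invariant space of smooth vectors, and
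\[
\tr(e^{-\beta H})\le m\,e^{-\beta E_0}\prod_{j=1}^d(1-e^{-\beta\lambda_j})^{-1}\qquad\text{for all }\beta>0.
\]
\end{lem}
\begin{proof}
Let $Q$ be the projection onto $\mathcal E:=\ker(H-E_0)$. Define the seminorms $p_n$ of (R4) by an $e^{\R\ad X}$-invariant norm on $\g$, so that they are invariant under $e^{itH}$. For an analytic vector $v$, put $v_T:=\frac1T\int_0^Te^{it(H-E_0)}v\,dt$. If $u\in U(\g_\C)$ satisfies $[X,u]=i\lambda u$, then
\[
d\rho(u)v_T=\frac1T\int_0^Te^{it(H-E_0-\lambda)}d\rho(u)v\,dt
\]
converges as $T\to\infty$, by the mean ergodic theorem. Such $u$ span $U(\g_\C)$, so $v_T\to Qv$ in the Fr\'echet space $\cH^\infty$. Hence $p_n(Qv)\le p_n(v)$ for all $n$, and $Qv$ is analytic. The vectors $Qv$ form a dense subspace of the finite-dimensional space $\mathcal E$, so all of $\mathcal E$ is analytic. By (R4) and irreducibility, $\mathcal D:=U(\g_\C)\mathcal E$ is dense.

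An eigenvector of $-i\ad X$ with eigenvalue $\lambda$ shifts the eigenvalues of $H$ by $\lambda$. It annihilates $\mathcal E$ if $\lambda<0$ and preserves $\mathcal E$ if $\lambda=0$. Let $Z_1,\dots,Z_d$ be linearly independent eigenvectors for $\lambda_1,\dots,\lambda_d$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal D$ is the sum of the spaces $Z_1^{k_1}\cdots Z_d^{k_d}\mathcal E$. Each has dimension at most $m$, and $H$ acts on it by $E_0+\sum_jk_j\lambda_j$. Every value occurs for finitely many $(k_j)$, so by density $\mathcal D$ contains all eigenspaces of $H$. Summing over $(k_j)$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
First let $\cM=\pi(G)''$ be a factor. Passing to $G/\ker\pi$, we may assume that $\pi$ is injective. Put $P_r:=1_{(-\infty,r]}(H)$. Since $P_s$ is finite and non-zero, $\cM$ has a faithful normal semi-finite trace $\tau$, and $\tau(P_s)<\infty$. By part (i), $D=\ad X$ satisfies the first two conditions of \eqref{star}.

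Suppose that $D$ does not vanish on some abelian ideal. This ideal then contains a plane $\fa$ on which $e^{tD}$ acts by non-trivial rotations. Let $E$ be the spectral measure of $\pi\circ\exp|_\fa$. Identify $\fa^*$ with $\C$ so that the rotations become multiplications by unimodular numbers, and put
\[
u:=\int_{\C\setminus\{0\}}\frac{\zeta}{|\zeta|}\,dE(\zeta)\in\cM,\qquad q:=u^*u=uu^*=E(\C\setminus\{0\}).
\]
Then $e^{itH}ue^{-itH}=e^{i\lambda t}u$ for some $\lambda\neq0$. So $q$ commutes with $H$, and $u^*P_ru=qP_{r-\lambda}$. Taking traces gives
\[
\tau(qP_r)=\tau(qP_{r-\lambda})\qquad(r\in\R).
\]
The monotone function $r\mapsto\tau(qP_r)$ is therefore constant. It tends to $0$ at $-\infty$, because $\tau(P_s)<\infty$, and to $\tau(q)$ at $+\infty$. Hence $q=0$, which contradicts the injectivity of $\pi$.

Thus \eqref{star} holds, and by Proposition~\ref{crit} $\pi$ is a multiple of an irreducible representation $\rho$. In $\rho$, the projection $P_s$ has finite non-zero rank, so Lemma~\ref{trace} applies.

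For general $\pi$, the hypotheses pass to cyclic subrepresentations, so we may assume that $\cH$ is separable. In the central decomposition, almost all components of $P$ are finite, and they are non-zero because $P$ has central support $1$. So almost all components of $\pi(G)''$ are of type I, and we conclude by (N3).
\end{proof}

The following corollary treats the condition considered in \cite[Section~3.2]{Si23}. For $\cN=B(\cH)$ it gives Simon's theorem.

\begin{cor}
Let $\pi$ be a unitary representation of a connected Lie group $G$, and let $\tau$ be a faithful normal semi-finite trace on a von Neumann algebra $\cN\supseteq\pi(G)$. If $\tau(e^{i\del\pi(X)})<\infty$, then $\pi(G)''$ is of type I. If moreover $\pi$ has discrete kernel, then $X\in\comp(\g)^\circ$.
\end{cor}
\begin{proof}
We have $\tau(P_s)\le e^s\tau(e^{-H})<\infty$. The central supports $z_s$ of $P_s$ in $\pi(G)''$ increase to $1$, and Theorem~\ref{A} applies to each $\pi z_s$. The Lie algebras of the kernels of $\pi z_s$ decrease, so they eventually agree with that of $\ker\pi$.
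\end{proof}

\begin{ex}\label{mautner}
Let $G=\C^2\rtimes\R$ be the Mautner group and $X$ the generator of $\R$. The characters of $\C^2$ in an invariant torus $\mathbb T^2$ give a representation generating the type $\mathrm{II}_\infty$ factor $L^\infty(\mathbb T^2)\rtimes\R$ of an irrational flow. Its trace can be normalized so that $\tau(f(H))=\int_\R f$ for $f\geq0$. So $1_I(H)$ is finite for every bounded interval $I$, and even $\tau(e^{-|H|})<\infty$. The half-line in Theorem~\ref{A}(ii) is therefore essential.
\end{ex}

\section{KMS states of almost connected groups}\label{s2}

\subsection{Elementary properties of KMS states}
We collect the consequences of the KMS condition that lead to \eqref{star}.

\begin{lem}\label{basic}
Let $\varphi$ be an $(\alpha,\beta)$-KMS state of a topological group $G$. Write $\pi=\pi_\varphi$, and let $\omega$ be the vector state of $\Omega_\varphi$ on $\cM_\varphi$.
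\begin{itemize}
\item[\rm(i)] $\varphi$ is invariant under $\alpha$ and under conjugation by $\alpha$-fixed elements.
\item[\rm(ii)] $\omega$ is faithful, and its modular group maps $\pi(g)$ to $\pi(\alpha_{-\beta t}(g))$.
\item[\rm(iii)] If $a$ lies in an $\alpha$-invariant abelian subgroup, then $\pi(\alpha_t(a))=\pi(a)$ for all $t$.
\item[\rm(iv)] The restriction of $\varphi$ to an $\alpha$-invariant subgroup $G_1$ is a KMS state whose von Neumann algebra is isomorphic to $\pi(G_1)''$. For a central projection $z\neq0$, the function $\omega(z\pi(\cdot))/\omega(z)$ is a KMS state with GNS representation $\pi z$.
\end{itemize}
\end{lem}
\begin{proof}
If $x$ commutes with every $\alpha_t(y)$, then the two boundary values of $F_{x,y}$ agree. So $F_{x,y}$ extends to a bounded periodic entire function and is constant. For $x=e$ this gives $\alpha$-invariance. If $y$ is $\alpha$-fixed, then $F_{x,y}$ is constant on $\R$, hence on the strip, and $\varphi(xy)=\varphi(yx)$. This proves (i).

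By invariance, $\alpha$ induces a continuous one-parameter group of automorphisms of $\cM_\varphi$. The KMS condition passes from the span of $\pi(G)$ to $\cM_\varphi$ by the Kaplansky density theorem and the three lines theorem (cf.\ \cite[Prop.~2.1.8]{Si23}). Now (ii) follows from \cite[Cor.~5.3.9, Thm.~5.3.10]{BR96}.

In (iii), the first paragraph gives $F_{a^{-1},a}\equiv1$. So $\pi(\alpha_t(a))\Omega_\varphi=\pi(a)\Omega_\varphi$, and $\Omega_\varphi$ is separating. Finally, (iv) holds because $\omega$ is faithful and normal and its modular group fixes the center.
\end{proof}

\begin{cor}\label{kmsstar}
Suppose that a connected Lie group has an $(\alpha,\beta)$-KMS state $\varphi$ such that $\pi_\varphi$ has discrete kernel. Then the generator $D$ satisfies \eqref{star}, and $\ker D$ is compactly embedded.
\end{cor}
\begin{proof}
By Lemma~\ref{basic}(i) and Proposition~\ref{compact}, the maps $e^{tD}$ and $e^{\ad y}$, $y\in\ker D$, lie in a compact subgroup of $\GL(\g)$. If $x$ lies in a $D$-invariant abelian ideal, then Lemma~\ref{basic}(iii) gives $e^{tD}x-x\in\ker d\pi_\varphi=0$.
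\end{proof}

\subsection{Classification of all KMS states}
We now come to our main result.

\begin{proof}[Proof of Theorem~\ref{B}]
(i) Let $\varphi$ be a KMS state with GNS triple $(\pi,\cH,\Omega)$. The kernel of $\pi$ is $\alpha$-invariant, and $\varphi$ descends to a KMS state of $G/\ker\pi$.

\emph{Connected Lie groups.} If $\varphi$ is factorial, apply Corollary~\ref{kmsstar} and Proposition~\ref{crit} to $G/\ker\pi$. The general case follows from (N3).

\emph{Lie groups with finitely many components.} By the previous case and Lemma~\ref{basic}(iv), $\pi(G_0)''$ is of type I, and hence so is $\pi(G_0)'$. Averaging over $G/G_0$ gives a normal conditional expectation
\begin{equation}\label{avg}
\mathbb E:\pi(G_0)'\to\pi(G)',\qquad \mathbb E(a):=\frac1{|G/G_0|}\sum_{gG_0\in G/G_0}\pi(g)a\pi(g)^*.
\end{equation}
By (N1), $\pi(G)'$ is of type I, and hence so is $\cM_\varphi$.

\emph{Almost connected groups.} Given $0<\varepsilon<1$, (R6) provides a compact normal subgroup $N$ such that $G/N$ is a Lie group with finitely many components and $\|\pi(n)\Omega-\Omega\|\le\varepsilon$ for $n\in N$. Then $z_N:=\int_N\pi(n)\,dn$ is a central projection of $\cM_\varphi$ with $\|z_N\Omega-\Omega\|\le\varepsilon$. By Lemma~\ref{basic}(iv), $\pi z_N$ is the GNS representation of a KMS state. Its kernel is $\alpha$-invariant and contains $N$, so $\cM_\varphi z_N$ is of type I by the previous case. The supremum of the $z_N$ fixes $\Omega$ and therefore equals $1$.

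(ii) The first assertion follows from (i) and the description of factorial type I KMS states in \cite[Subsection~2.3]{Si23}. Let $\rho\in\widehat G_{\alpha,\beta}$. As above, $\rho$ has a non-zero vector fixed by some $N$, and so it is trivial on $N$. Passing to $G/\ker\rho$, we may assume that $G$ is a Lie group with $n<\infty$ components. For the irreducible representation $\rho^\flat$ of $G^\flat$, the map \eqref{avg} is a state which is at least $1/n$ on every non-zero projection. Hence $\rho^\flat$ restricts to a finite sum of irreducible representations of $(G^\flat)_0$. Theorem~\ref{A}(ii), with $X=(0,1)$, applies to each of them. So $\tr(e^{-\beta'H})<\infty$ for all $\beta'>0$.

(iii) This follows from (ii) and (N3).
\end{proof}

\begin{rem}
For Lie groups with finitely many components, the words ``type I'' can thus be deleted from \cite[Thm.~2.3.4]{Si23}. In particular, if $G$ is simply connected and $\alpha$ is inner, the unitary highest weight representations listed there parametrize all extremal KMS states. For general $\alpha$, one applies that list to $G^\flat$ and restricts to $G$.
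\end{rem}

\subsection{Existence of KMS states}
To prove Theorem~\ref{C}, we obtain $\lambda$ from a double commutator identity. Conversely, we build representations from the pieces in Lemma~\ref{struct}.

\begin{proof}[Proof of Theorem~\ref{C}]
A KMS state whose GNS representation has discrete kernel exists if and only if
\begin{equation}\label{sep}
\bigcap_{\rho\in\widehat G_{\alpha,\beta}}\ker d\rho=0.
\end{equation}
Indeed, \eqref{sep} is necessary by Theorem~\ref{B}(iii). If it holds, finitely many $\rho$ suffice, and we average their Gibbs states.

\emph{Necessity.} The first two conditions hold by Corollary~\ref{kmsstar}. Let $\rho\in\widehat G_{\alpha,\beta}$, and let $(v_j)$ be an orthonormal basis with $Hv_j=E_jv_j$. By Lemma~\ref{trace}, applied to $\rho^\flat$, the span of the $v_j$ is a $\g$-invariant space of smooth vectors. For $s\in\R$, define $\lambda_{\rho,s}\in\g^*$ by
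\[
\lambda_{\rho,s}(y):=-i\sum_{E_j\le s}\langle v_j,d\rho(y)v_j\rangle.
\]
With $d\rho(x)=iA$, we have $d\rho(Dx)=-[H,A]$ and $-i\,d\rho([Dx,x])=-[[H,A],A]$. Therefore
\[
\lambda_{\rho,s}([Dx,x])=2\sum_{E_j\le s}\sum_k(E_k-E_j)|\langle v_k,Av_j\rangle|^2
=2\sum_{E_j\le s<E_k}(E_k-E_j)|\langle v_k,Av_j\rangle|^2 .
\]
This is a positive semidefinite quadratic form in $x$. It vanishes at $x$ for all $s$ exactly when $d\rho(Dx)=0$. By \eqref{sep}, the null spaces of all these forms intersect in $\ker D$. A suitable finite sum of the $\lambda_{\rho,s}$ is the required $\lambda$.

\emph{Sufficiency.} The three conditions imply \eqref{star}, so $\g=(\fz\oplus V)\rtimes\fl$ as in Lemma~\ref{struct}. We verify \eqref{sep}.

The set of $\mu\in\fz^*$ with $\mu([Dv,v])>0$ for all $0\ne v\in V$ is open and contains $\lambda|_\fz$, so it spans $\fz^*$. For each such $\mu$, the form $\mu([\cdot,\cdot])$ on $V$ is symplectic and invariant under $\fl$ and $D$. This gives a homomorphism $\g\rtimes\R D\to\mathfrak{heis}(V)\rtimes\mathfrak{sp}(V)$ which is $\mu$ on $\fz$. By (R3), the oscillator representation or its conjugate pulls back to some $\rho\in\widehat G_{\alpha,\beta}$ with $\fn\cap\ker d\rho=\ker\mu$. (For $V=0$ this is a character.) Hence the intersection in \eqref{sep} meets $\fn$ trivially.

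It remains to separate the points of $\g/\fn\cong\fl$. For the center of $\fl$ we use characters, and for compact simple ideals we use finite-dimensional representations. Let $\fs$ be a non-compact simple ideal of $\fl$, with Killing form $\kappa$, and write $D|_\fs=\ad X$ with $X\in\fs$. Choose a Cartan decomposition $\fs=\fk\oplus\fp$ with $\fs\cap\ker D\subseteq\fk$, and a maximal abelian subalgebra $\ft\ni X$ of $\fk$. Then $\ft$ is a Cartan subalgebra of $\fs$, and no non-compact root vanishes on $X$. Choose $Y\in\ft$ with $\lambda=\kappa(Y,\cdot)$ on $\ft$. If $i\gamma$ is a root and $x$ lies in the real plane of $\pm i\gamma$, then $[Dx,x]\in\ft$ and
\[
\lambda([Dx,x])=-\kappa([Y,x],[X,x])=-\gamma(Y)\gamma(X)\kappa(x,x).
\]
So if $\gamma(X)>0$, then $\gamma(Y)$ is positive for compact roots and negative for non-compact roots.

Let $\fp^+$ be the sum of the non-compact root spaces with $\gamma(X)>0$. Then $\fp_\C=\fp^+\oplus\overline{\fp^+}$. If the sum of two roots of $\fp^+$ were a root, it would be compact, positive on $X$ and negative on $Y$, which is impossible. Hence $\fp^+$ is abelian, and $\kappa([\fk,\fp^+],\fp^+)=0$. As $\fp^+$ is maximal isotropic in $\fp_\C$, it is $\fk$-invariant. Now (R5) gives an irreducible representation with $\fk$-finite vectors $S(\fp^+)\otimes\C_\chi$. Since $-i\ad X$ is positive on $\fp^+$, its pullback to $G$ belongs to $\widehat G_{\alpha,\beta}$. This proves \eqref{sep}.
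\end{proof}

\subsection{Extensions of KMS states}
The extension problem has a short answer for arbitrary groups.

\begin{prop}\label{ext}
An $(\alpha,\beta)$-KMS state $\varphi$ of a topological group $G$ extends to an $(\alpha^\flat,\beta)$-KMS state of $G^\flat$ if and only if it is semi-finite.
\end{prop}
\begin{proof}
Sufficiency is \cite[Rem.~2.3.3]{Si23}. Let $\psi$ be an extension. By Lemma~\ref{basic}(ii), the modular group of $\cM_\psi$ is implemented by the one-parameter group $\pi_\psi(e,-\beta t)\in\cM_\psi$, and it preserves $\pi_\psi(G)''\cong\cM_\varphi$. By (N2), $\cM_\psi$ is semi-finite and has a normal conditional expectation onto $\pi_\psi(G)''$. Now apply (N1).
\end{proof}

\section{KMS states of disconnected Lie groups}\label{s3}

\subsection{KMS states from crossed products}
Our examples come from actions whose logarithmic Radon--Nikodym derivatives span a finite-dimensional space. We take $\beta=1$; other values follow by rescaling $\alpha$.

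\begin{lem}\label{cross}
Let a countable group $\Gamma$ act on a standard $\sigma$-finite measure space $(Y,\nu)$ with $\nu(\gamma B)=\chi(\gamma)\nu(B)$, for a homomorphism $\chi:\Gamma\to\R_{>0}$. Let $E$ be a finite-dimensional $\Gamma$-invariant space of real Borel functions on $Y$ which separates points. Suppose that $E$ contains the constants and a function $q$ with $\int e^{-q}d\nu=1$. Then the Lie group $G=E\rtimes\Gamma$ has a one-parameter group of automorphisms $\alpha$ and an $(\alpha,1)$-KMS state $\varphi$ with $\cM_\varphi\cong L^\infty(Y,\nu)\rtimes\Gamma$. If $\chi=1$, then $\alpha$ is inner.
\end{lem}
\begin{proof}
Write $\gamma.f=f\circ\gamma^{-1}$, and put $\mu:=e^{-q}\nu$ and $c_\gamma:=q-\gamma.q-\log\chi(\gamma)\in E$. Then $\gamma_*\mu=e^{c_\gamma}\mu$ and $c_{\gamma\delta}=c_\gamma+\gamma.c_\delta$. So $\alpha_t(f,\gamma):=(f+tc_\gamma,\gamma)$ is a one-parameter group of automorphisms. For $\chi=1$ it is conjugation by $(tq,e)$.

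Since $E$ separates points, the representation $(f,\gamma)\mapsto e^{if}u_\gamma$ generates the crossed product. The faithful normal state induced by $\mu$ restricts to $\varphi(f,\gamma):=\delta_{\gamma,e}\int e^{if}d\mu$, which identifies $\cM_\varphi$.

The KMS condition needs to be checked only for $x=(f,\gamma^{-1})$ and $y=(h,\gamma)$, since otherwise both boundary values vanish. Put
\[
F_{x,y}(z):=\int_Y e^{i(\gamma.f+h)}\,e^{(1+iz)c_\gamma}\,d\mu .
\]
On the strip, the integrand is dominated by the integrable function $1+e^{c_\gamma}$. Moreover $F_{x,y}(t)=\varphi(x\alpha_t(y))$ and $F_{x,y}(t+i)=\varphi(\alpha_t(y)x)$.
\end{proof}

\begin{ex}\label{affine}
Take Lebesgue measure on $\R$, the space $E$ of polynomials of degree at most two, and $q(y)=y^2+\frac12\log\pi$. For the translation group $\Gamma=\Q$, we obtain the injective factor of type $\mathrm{II}_\infty$, with inner dynamics. For the affine group $\Gamma=\Q\rtimes\Q_{>0}$, we obtain the injective factor of type $\mathrm{III}_1$.
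\end{ex}

\subsection{Realization of all injective factors}
To reach every injective factor of type III, we realize a Markov measure as a piece of a finite conformal measure for a group of M\"obius transformations.

\begin{proof}[Proof of Theorem~\ref{D}]
The factors of type I come from normalized characters of $\mathrm{SU}(2)$ and from the harmonic oscillator on the Heisenberg group. Type $\mathrm{II}_1$ comes from $\delta_e$ on the discrete group of finitary permutations, with trivial dynamics. Type $\mathrm{II}_\infty$ comes from Example~\ref{affine}.

Let $\cM$ be injective of type III. By (N4), it is the factor of tail equivalence on the path space $K$ of a Bratteli diagram, with a Markov measure $m_0$. Let $o$ be the root and $N_j$ the number of edges of level $j$, that is, between the vertex levels $j-1$ and $j$. Number the edges $1,2,\dots$ level by level, and let $p_n$ be the transition probability of the edge $n$.

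\emph{Step 1: the group.} Put
\[
\varepsilon_j:=\frac{8^{-j}}{N_1\cdots N_j},\qquad w_n:=\varepsilon_jp_n\quad\text{if $n$ has level }j .
\]
Let $b_1:=1$ and $b_{n+1}:=10^{-n}b_n$. The intervals $I_n:=[b_n/2,3b_n/2]$ are pairwise disjoint, and the M\"obius involution
\[
g_n(y):=b_n+\frac{w_nb_n^2}{y-b_n}
\]
maps the complement of $I_n$ into $I_n$. Since $|g_n'(y)|=w_n(1-y/b_n)^{-2}$, we have on $I_k$
\begin{equation}\label{der}
|g_n'|\le w_n\quad(k<n),\qquad w_n\le|g_n'|\le\theta_nw_n\quad(k>n),
\end{equation}
where $\theta_n:=(1-\frac32 10^{-n})^{-2}$ satisfies $\prod_n\theta_n<2$. In particular $|g_n'|\le2w_n\le\frac14$ on $I_k$ for all $k\ne n$.

An infinite word $(n_1,n_2,\dots)$ which is reduced, meaning $n_j\ne n_{j+1}$, therefore determines a single point $\bigcap_jg_{n_1}\cdots g_{n_{j-1}}(I_{n_j})$. This coding is continuous and injective, and $g_n$ acts on it by prefixing $n$ or cancelling an initial $n$. Paths are strictly increasing words, so we regard $K$ as a subset of $\R$.

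A \emph{walk} in the diagram may traverse edges in both directions. For a walk $u=(n_1,\dots,n_L)$, put $g_u:=g_{n_1}\cdots g_{n_L}$. Let $\Gamma_1$ be the group of all $g_u$ with $u$ a closed walk at $o$, and put $Y_1:=\Gamma_1K$.

Suppose that $\gamma\in\Gamma_1$ maps $y=(n_j)\in K$ to $y'=(n_j')\in K$. The two words then have a common tail. The position of an edge in a path is its level, so there is $k$ with
\begin{equation}\label{tail}
n_j=n'_j\quad(j>k),\qquad\gamma=g_{n'_1}\cdots g_{n'_k}\,g_{n_k}\cdots g_{n_1}.
\end{equation}
Conversely, for tail equivalent paths, \eqref{tail} defines an element of $\Gamma_1$. So $\Gamma_1$ acts freely on $Y_1$, and its orbit relation restricts to tail equivalence on $K$.

\emph{Step 2: the measure.} For $y=(n_j)\in K$, let $y_j$ be the point coded by $(n_{j+1},n_{j+2},\dots)$, and put
\[
h(y):=\prod_{j\geq1}\frac{|g'_{n_j}(y_j)|}{w_{n_j}}\in[1,2],\qquad m:=h\,m_0 .
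\]
In the situation of \eqref{tail}, the Radon--Nikodym derivative of $m_0$ under $\gamma$ is $\prod_{j\le k}p_{n_j'}/p_{n_j}=\prod_{j\le k}w_{n_j'}/w_{n_j}$. By the chain rule, its product with $h(y')/h(y)$ is $|\gamma'(y)|$. Hence
\begin{equation}\label{conf}
m(\gamma B)=\int_B|\gamma'|\,dm
\end{equation}
whenever $B,\gamma B\subseteq K$. Consequently $m$ extends uniquely to a measure on $Y_1$ satisfying \eqref{conf} for all $\gamma\in\Gamma_1$ and all Borel sets $B$. The algebra $L^\infty(Y_1,m)\rtimes\Gamma_1$ is a factor with corner $\cM$. As $\cM$ is of type III, the two are isomorphic.

\emph{Step 3: the measure is finite.} A point of $Y_1\setminus K$ is coded by a reduced word consisting of a walk $u$ from $o$ whose last step is backward, followed by an infinite forward path. Let $B_u$ be the set of these points for a fixed $u$, and let $k\geq0$ be the level of the end vertex of $u$. Choose a forward path $u_0$ from $o$ to this vertex. The cylinder of $u_0$ has measure at most $2\prod_{n\in u_0}p_n$, and $B_u$ is the image of a part of it under $g_ug_{u_0}^{-1}\in\Gamma_1$. By \eqref{der} and \eqref{conf},
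\[
m(B_u)\le\frac{2}{\varepsilon_1\cdots\varepsilon_k}\prod_{n\in u}2w_n,
\]
where edges are counted with multiplicity.

The sum of $2w_n$ over the edges of level $j$ is at most $a_j:=2N_j\varepsilon_j\le\frac14$. Walks of length $L$ have at most $2^L$ patterns of forward and backward steps, and $u$ uses an edge of each of the levels $1,\dots,k+1$. For fixed $k$ we obtain
\begin{align*}
\sum_um(B_u)&\le\frac{2\,a_1\cdots a_{k+1}}{\varepsilon_1\cdots\varepsilon_k}\sum_{L\geq k+1}2^L\,4^{-(L-k-1)}\\
&=2^{2k+4}N_1\cdots N_{k+1}\,\varepsilon_{k+1}=2^{1-k}.
\end{align*}
Summing over $k$ gives $m(Y_1)<\infty$.

\emph{Step 4: the KMS state.} Let $\Gamma:=\Gamma_1\times\Q_{>0}$ act on $Y:=Y_1\times(0,\infty)$ by
\[
(\gamma,a)(y,\ell):=\big(\gamma y,\;a\ell/|\gamma'(y)|\big).
\]
By \eqref{conf}, this scales $\nu:=m\otimes d\ell$ by $a$. The action is free. It is ergodic because $\Q_{>0}$-invariant functions do not depend on $\ell$. If $\gamma(y)=(Ay+B)/(Cy+D)$ with $|AD-BC|=1$, then $1/|\gamma'(y)|=(Cy+D)^2$. Hence
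\[
E:=\operatorname{span}\{1,\ \ell,\ \ell y,\ \ell y^2\}
\]
is $\Gamma$-invariant. It separates points, and by Step 3 we may apply Lemma~\ref{cross} with $q=\ell+\log m(Y_1)$. We obtain a KMS state of a four-dimensional Lie group which generates the factor $\cN:=L^\infty(Y,\nu)\rtimes\Gamma$.

The action of $\Gamma_1$ on $Y$ is the Maharam extension of its action on $(Y_1,m)$. So $\cN$ is a crossed product of the continuous core of $\cM$ by an abelian group, and it is therefore injective. The Maharam extension of the $\Gamma$-action is
\[
(y,\ell,r)\mapsto\big(\gamma y,\;a\ell/|\gamma'(y)|,\;r/a\big).
\]
As $\Q_{>0}$ is dense in $\R_{>0}$, the $\Q_{>0}$-invariant elements of $L^\infty$ are the functions of $(y,\ell r)$. In these variables, $\Gamma_1$ acts as on the Maharam extension of $(Y_1,m)$, and scaling $r$ scales $\ell r$. Hence $\cN$ and $\cM$ have the same flow of weights, and $\cN\cong\cM$ by (N4).
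\end{proof}

\section{Perspectives and open problems}
For an arbitrary locally compact group, Theorem~\ref{B} still applies to the restriction of a KMS state to $G_0$. That restriction is of type I, so the other types in Theorem~\ref{D} are created by the component group. We have not determined whether dimension four is the least possible in Theorem~\ref{D}.

Our arguments also rely on the state being a bounded function, through Proposition~\ref{compact}. For KMS weights of $C^*(G)$, type II already occurs for connected groups with trivial dynamics, as the traces of the Mautner group show. It would be interesting to know whether type III occurs in that setting.

\appendix
\section{Appendix}
\subsection{Lie groups and their representations}
\begin{itemize}
\item[(R1)] A completely reducible group of automorphisms of a real Lie algebra preserves some Levi complement \cite{Mos56}. This applies to $e^{\R D}$ for an elliptic derivation $D$.
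\item[(R2)] Factor representations of connected semisimple Lie groups are of type I \cite{HC53}. Since central subgroups act by scalars, the same holds for connected groups with reductive Lie algebra.
\item[(R3)] Let $(V,\Omega)$ be a symplectic vector space. A unitary representation of its Heisenberg group with a non-trivial central character is a multiple of the corresponding Schr\"odinger representation. The latter extends to the \emph{oscillator representation} $\rho$ of the simply connected group with Lie algebra $\mathfrak{heis}(V)\rtimes\mathfrak{sp}(V)$. If $A\in\mathfrak{sp}(V)$ and $\Omega(Av,v)$ is definite, then one of $\pm i\del\rho(A)$ is a harmonic oscillator Hamiltonian $H$ with positive frequencies, so that $\tr(e^{-\beta H})<\infty$ for $\beta>0$ \cite[Chapters~1 and 4]{Fo89}.
\item[(R4)] Let $\rho$ be a unitary representation of a connected Lie group. For a norm on $\g$ and $v\in\cH^\infty$, put $p_n(v):=\sup_{\|x_j\|\le1}\|d\rho(x_1)\cdots d\rho(x_n)v\|$. Then $v$ is analytic if and only if $\sum_nr^np_n(v)/n!<\infty$ for some $r>0$. Analytic vectors are dense, and the closure of a $\g$-invariant space of analytic vectors is $G$-invariant \cite{Nel59,HC53}.
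\item[(R5)] Let $\fk\oplus\fp$ be a Cartan decomposition of a non-compact simple Lie algebra. Suppose that $\fp_\C=\fp^+\oplus\overline{\fp^+}$ with $\fp^+$ abelian and $\fk$-invariant. Then the simply connected group has an irreducible unitary representation whose $\fk$-finite vectors form the $\fk$-module $S(\fp^+)\otimes\C_\chi$, for a character $\chi$ (holomorphic discrete series of scalar type, \cite{HC56}).
\item[(R6)] Every identity neighborhood of an almost connected locally compact group $G$ contains a compact normal subgroup $N$ such that $G/N$ is a Lie group with finitely many components \cite[Section~4.6]{MZ55}.
\end{itemize}

\subsection{Von Neumann algebras}
\begin{itemize}
\item[(N1)] If there is a normal conditional expectation of $\cN$ onto a von Neumann subalgebra $\cM$, and $\cN$ is semi-finite, respectively of type I, then so is $\cM$ \cite{To59}.
\item[(N2)] Let $\omega$ be a faithful normal state of $\cN$. If its modular group is implemented by a continuous unitary one-parameter group in $\cN$, then $\cN$ is semi-finite. Every von Neumann subalgebra invariant under the modular group is the range of a normal conditional expectation \cite[Thms.~VIII.3.14 and IX.4.2]{Tak03}.
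\item[(N3)] A von Neumann algebra on a separable Hilbert space is of type I if almost all factors in its central decomposition are, and almost all components of a finite projection are finite \cite[Chapter~14]{KR86}. A KMS state $\varphi$ of a second countable locally compact group is the barycenter of a unique probability measure $\mu$ on the factorial KMS states, and $\cM_\varphi\cong\int^\oplus\cM_\psi\,d\mu(\psi)$. This is \cite[Thm.~5.3.30]{BR96} together with \cite[Section~4.4]{BR87}, applied to the unitization of $C^*(G)$; cf.\ \cite[Subsection~2.2]{Si23}.
\item[(N4)] Among factors with separable predual, there is exactly one injective factor of type $\mathrm{II}_1$ and one of type $\mathrm{II}_\infty$. Injective factors of type III are classified by their flow of weights, and each arises from an ergodic non-singular transformation \cite{Co76,Kr76,Ha87}. For a free ergodic action, the flow of weights of the crossed product is the scaling flow on the invariant functions of the Maharam extension \cite[Chapter~XIII]{Tak03}. Every ergodic transformation of type III is orbit equivalent to tail equivalence on the path space of a Bratteli diagram with a Markov measure \cite{DH03}. Here the diagram has one root and finite levels, and the measure of a cylinder is the product of the positive transition probabilities of its edges.
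\end{itemize}

\end{document}
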